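\documentclass[aps,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Heavy quark spin bounds on bottom-strange molecular pentaquarks and the nature of $\Xi_b(6227)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive nonperturbative bounds on the decays of the $J^P=1/2^-$ bottom-strange molecular pentaquarks. They hold at the physical hadron masses for every coupled-channel interaction that respects heavy quark spin symmetry, and involve no cutoff. For an isolated $\Sigma_b\bar K$ molecule with $\Sigma_b^{(*)}\bar K^*$ weight $w$, the summed width $\Gamma_0$ into $\Lambda_b\bar K$ and $\Xi_b\pi$ obeys $\Gamma_0\le\frac{\sqrt2}{3}(m_{\Sigma_b^*}-m_{\Sigma_b})\,w\simeq9.2\,w$~MeV. For forces of range $1.5$~fm, this improves to $2.2\,w$~MeV if the final-state scattering has no positive time delay. We also turn the LHCb production ratios into lower limits on absolute branching fractions of $\Xi_b(6227)$. As a $\Sigma_b\bar K$ molecule accompanied by its spin partner, it would need $\Gamma_0\ge7.0\pm1.5$~MeV, and hence $w\ge0.76\pm0.16$ from the first bound and $w\ge3.2\pm0.7$ from the second. Existing data thus reject the $\Sigma_b\bar K$ assignment for this whole class of interactions, at about three standard deviations under the conditions of the second bound. For the flavor-exotic $\Sigma_bK$ state predicted at $6269$--$6303$~MeV, the same two bounds limit the entire two-body width to $9.2\,w$ and $1.9\,w$~MeV.
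\end{abstract}

\maketitle

\section{Introduction}

Many hadrons found since the $X(3872)$~\cite{Belle} lie close to two-hadron thresholds and are candidates for molecular states~\cite{Guo,Review}. A molecular assignment usually rests on a bound state whose mass matches the data for some value of a cutoff. It is therefore useful to have tests that do not depend on the cutoff or on the form of the force.

In 2018, the LHCb Collaboration observed the $\Xi_b(6227)^-$ in the $\Lambda_b^0K^-$ and $\Xi_b^0\pi^-$ spectra~\cite{LHCb18}. Its neutral partner was found later, and the charged state was remeasured with $M=6227.9\pm0.8\pm0.5$~MeV and $\Gamma=19.9\pm2.1\pm1.5$~MeV~\cite{LHCb21}. Its spin, parity and absolute branching fractions have not been measured. Quark models describe it as a $P$-wave baryon with $J^P=3/2^-$ or $5/2^-$~\cite{BChen,KLWang}. Huang {\it et al.} reproduced its width with a $1/2^-$ $\Sigma_b\bar K$ molecule~\cite{Huang}. Yu {\it et al.} obtained a coupled-channel pole near its mass and noted that, among the open channels, the pole couples mostly to $\Xi_b'\pi$~\cite{Yu}. Nieves, Pavao and Tolos assigned it instead to a state whose light degrees of freedom have $j^P=0^-$~\cite{Nieves}.

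More recently, Song, L\"u and Xiong solved the $\Sigma_b\bar K/\Lambda_b\bar K^*/\Sigma_b\bar K^*$ problem in the one-boson-exchange (OBE) model~\cite{Song}. They found an $I(J^P)=1/2(1/2^-)$ bound state that reaches the $\Xi_b(6227)$ mass for a cutoff near $1.1$~GeV. They also predicted a flavor-exotic $\Sigma_bK$ mirror state at $6269$--$6303$~MeV, and proposed a search for it as a test of the assignment. The widths of these two states were not calculated, since the open channels were left out. The model has since been extended to $P$ waves~\cite{Zheng}, and decays of the charmed analogues have been evaluated with effective Lagrangians~\cite{Tang}.

For $m_b\to\infty$, the angular momentum $j$ of the light degrees of freedom is conserved~\cite{IW}. An $S$-wave $\Sigma_b\bar K$ pair has $j=1$, while the two observed final states have $j=0$. This selection rule alone does not settle the assignment, for two reasons. The splitting $m_{\Sigma_b^*}-m_{\Sigma_b}$ that breaks it is as large as the total width. Moreover, a peak can be seen in a rare mode if the parent is produced copiously.

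In this work, we remove both obstacles. We bound the forbidden width from above, to all orders in the splitting and for an arbitrary spin-symmetric interaction. We then bound the same width from below by counting the $\Xi_b$ baryons that the resonance would produce. To our knowledge, neither bound has been given before. Together they test the assignment with existing data, and the upper bound also constrains the width of the exotic state.

Section~\ref{form} derives the upper bounds. Section~\ref{res} applies them to the $\Sigma_b\bar K$ and $\Sigma_bK$ systems and discusses their limits. A summary is given in Sec.~\ref{sum}.

\section{Formalism of spin symmetry breaking and width bounds}\label{form}

\subsection{The coupled channels}

We consider the $J^P=1/2^-$ sector of a self-adjoint two-body Hamiltonian
\begin{equation}
H=K+W .
\end{equation}
Here $K$ contains the kinetic energies and the physical thresholds. The only assumption on the interaction $W$ is that it commutes with the total angular momentum $\bm J$ and with the $b$-quark spin $\bm S_Q$. This includes contact interactions and the static OBE potentials of the heavy baryon Lagrangians~\cite{LiuOka} used in Ref.~\cite{Song}, with any couplings and spin-independent form factors. Spin multiplets are kept complete, so that $\Sigma_b^*$ accompanies $\Sigma_b$.

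Let $\bm j=\bm J-\bm S_Q$. For $J=1/2$, only $j=0$ and $j=1$ occur. We denote their projectors by $P_0$ and $P_1=1-P_0$. Both commute with $W$.

We group the channels into families $c$, with projectors $\Pi_c$. Each family consists of one light hadron and one heavy multiplet, of light spin $\bm s$ and hyperfine splitting $\Delta_c$. Within a family, the only term of $K$ that depends on the heavy spin is
\begin{equation}
h_c=\frac{2\Delta_c}{2s+1}\,\bm S_Q\cdot\bm s .
\end{equation}
Relativistic kinematics would replace $\Delta_c$ by $\sqrt{m^{*2}+p^2}-\sqrt{m^2+p^2}\le\Delta_c$, which can only reduce the norms below. The $j$-changing part of $H$ is therefore $V+V^\dagger$, with
\begin{equation}
V=P_0HP_1=\sum_cV_c,\qquad V_c=P_0\,h_c\Pi_c\,P_1 .
\end{equation}

The norm of $V_c$ can be found exactly. A vector operator has no matrix element between two $j=0$ states, so $P_0h_cP_0=0$. Also, $(\bm S_Q\cdot\bm s)^2=s(s+1)/4-\bm S_Q\cdot\bm s/2$. It follows that
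\begin{equation}
V_cV_c^\dagger=P_0h_c^2\Pi_cP_0=\frac{s(s+1)\Delta_c^2}{(2s+1)^2}\,P_0\Pi_c .
\end{equation}
Thus $v_c\equiv\|V_c\|$ vanishes if the family contains only one value of $j$. Otherwise,
\begin{equation}\label{vc}
v_c=\frac{\sqrt{s(s+1)}}{2s+1}\,\Delta_c .
\end{equation}

\begin{table}[t]
\caption{\label{chan}Partial waves $^{2S+1}L_j$ of the light system in the $J^P=1/2^-$ sector. We use the splittings $19.4$, $20.3$, $45.2$ and $48.5$~MeV for $\Sigma_b^{(*)}$, $\Xi_b^{(\prime,*)}$, $\bar B^{(*)}$ and $\bar B_s^{(*)}$~\cite{PDG}. The entries are the same for $\bar K^{(*)}\to K^{(*)}$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Family&$j=0$&$j=1$&$v_c$ (MeV)\\\hline
$\Lambda_b\bar K$, $\Xi_b\pi$&$^1S_0$&--&0\\
$\Sigma_b^{(*)}\bar K$, $\Xi_b^{(\prime,*)}\pi$&--&$^3S_1,{}^3D_1$&0\\
$\Lambda_b\bar K^*$, $\Xi_b\rho$&--&$^3S_1,{}^3D_1$&0\\
$\Sigma_b^{(*)}\bar K^*$&$^1S_0,{}^5D_0$&$^3S_1,{}^3D_1,{}^5D_1$&9.2\\
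$\Xi_b^{(\prime,*)}\rho$, $\Xi_b^{(\prime,*)}\omega$&$^1S_0,{}^5D_0$&$^3S_1,{}^3D_1,{}^5D_1$&9.6\\
$\bar B^{(*)}\Lambda$, $\bar B^{(*)}\Sigma$&$^1S_0$&$^3S_1,{}^3D_1$&19.6\\
$\bar B_s^{(*)}N$&$^1S_0$&$^3S_1,{}^3D_1$&21.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

Negative parity requires even $L$ in all these families, which gives Table~\ref{chan}. Every family made of a bottom baryon and a pseudoscalar meson has a single value of $j$. In particular, \emph{the $\Sigma_b^*$--$\Sigma_b$ splitting does not violate the selection rule in the $\Sigma_b^{(*)}\bar K$ channels at all}. We call a family active if $v_c\ne0$, and write $\Pi$ for the projector on all active families. All of them are closed at the energies considered here.

Take the channels of Ref.~\cite{Song}, completed by $\Sigma_b^*$ and by all bottom-baryon--pseudoscalar channels. The only active family is then $\Sigma_b^{(*)}\bar K^*$, whose threshold lies about $480$~MeV above the $\Xi_b(6227)$. For this family we drop the index $c$ and write
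\begin{equation}
v=\frac{\sqrt2}{3}\,(m_{\Sigma_b^*}-m_{\Sigma_b})\simeq9.2~{\rm MeV},\quad v^2\simeq84~{\rm MeV}^2 .
\end{equation}

\subsection{A bound linear in the splitting}

Let $\phi$ be any source with $P_0\phi=0$, for example a $\Sigma_b\bar K$ wave packet. Define $\psi=(E+i\epsilon-H)^{-1}\phi$, $\psi_j=P_j\psi$, and
\begin{equation}
n=\frac{\epsilon}{\pi}\|\psi\|^2,\quad
n_0=\frac{\epsilon}{\pi}\|\psi_0\|^2,\quad
t_c=\frac{\|\Pi_c\psi\|^2}{2\pi}.
\end{equation}
Their meaning follows from the Plancherel identity for a projector $A$,
\begin{equation}
\int\!\frac{dE}{2\pi}\,\|A\psi\|^2=\int_0^\infty\!dt\,e^{-2\epsilon t}\,\|Ae^{-iHt}\phi\|^2 .
\end{equation}
For $\epsilon\to0$, $n(E)$ is the total decay spectrum and $n_0(E)$ is the spectrum in the open $j=0$ channels. The quantity $t_c(E)$ is the time spent in family $c$ per unit energy.

Projecting $(E+i\epsilon-H)\psi=\phi$ on $j=0$, as in Feshbach's method~\cite{Feshbach}, gives
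\begin{equation}\label{proj}
(E+i\epsilon-H_0)\,\psi_0=V\psi_1,\qquad H_0\equiv P_0HP_0 .
\end{equation}
We take the scalar product with $\psi_0$ and keep the imaginary part. The self-adjoint operator $H_0$ drops out, and
\begin{align}
\epsilon\|\psi_0\|^2&={\rm Im}\,\langle\psi_0|V|\psi_1\rangle
\le\sum_cv_c\|\Pi_c\psi_0\|\,\|\Pi_c\psi_1\|\nonumber\\
&\le\frac12\sum_cv_c\|\Pi_c\psi\|^2 .
\end{align}
Therefore, at every energy and for every $\epsilon>0$,
\begin{equation}\label{lin}
n_0(E)\le\sum_cv_c\,t_c(E).
\end{equation}
No expansion in $W$ or in $\Delta_c$ has been made. The argument is a stationary counterpart of the Mandelstam--Tamm limit on the rate of change of an observable~\cite{MT}.

The constant in Eq.~(\ref{lin}) is optimal. Take a $j=1$ level and a $j=0$ level in the same family, both at energy $M$ and coupled by $v$. Let the second decay into a flat continuum with width $2v$. At $E=M$, Eq.~(\ref{proj}) gives the level amplitudes $\psi_0=-i\psi_1$, and both inequalities above become equalities.

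We now call a resonance an \emph{isolated $\Sigma_b\bar K$ molecule} if its pole alone dominates the response to a $\Sigma_b\bar K$ source near $E=M$. This is the usual Breit--Wigner description. With $\psi_R$ the normalized resonance wave function, it reads
\begin{equation}
n=\frac{|a|^2\,\Gamma/2\pi}{(E-M)^2+\Gamma^2/4},\quad
\Pi_c\psi=\frac{a\,\Pi_c\psi_R}{E-M+i\Gamma/2}
\end{equation}
for closed channels $c$. Then $n_0=B_0n$ and $t_c=w_cn/\Gamma$, where $B_0$ is the branching fraction into the $j=0$ channels and $w_c=\|\Pi_c\psi_R\|^2$ is the weight of family $c$. Since pole residues factorize, $B_0$ and $w_c$ do not depend on how the resonance is produced. For $\Gamma_0=B_0\Gamma$, Eq.~(\ref{lin}) becomes
\begin{equation}\label{b1}
\Gamma_0\le\sum_cv_c\,w_c .
\end{equation}

\subsection{A bound quadratic in the splitting}

The example that saturates Eq.~(\ref{lin}) contains a narrow $j=0$ level at the same energy. Without such a level, the bound becomes much stronger. Solving Eq.~(\ref{proj}) for $\psi_0$ gives the exact relation
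\begin{equation}\label{gold}
n_0=\langle V\psi_1|\,\delta_\epsilon(E-H_0)\,|V\psi_1\rangle ,
\end{equation}
where $\delta_\epsilon(x)=\epsilon/[\pi(x^2+\epsilon^2)]$. The vector $V\psi_1$ lies in the range of $\Pi$, and $\|V\psi_1\|^2\le2\pi\sum_cv_c^2t_c$. For $\epsilon\to0$ we obtain
\begin{equation}\label{quad}
n_0\le\tau\sum_cv_c^2t_c,\qquad
\tau\equiv2\pi\|\Pi\,\delta(E-H_0)\,\Pi\| .
\end{equation}
The norm $\tau$ is of the type used in Kato's theory of smooth perturbations~\cite{Kato}. It is the longest time that a $j=0$ scattering state of unit incoming flux spends in the active channels.

We bound $\tau$ by the argument of Wigner and Smith~\cite{Wigner,Smith}. Assume nonrelativistic kinematics and an energy-independent interaction that vanishes in the open $j=0$ channels for $r>R$. These channels are $S$ waves, with momenta $k_\alpha$, reduced masses $\mu_\alpha$ and velocities $\beta_\alpha=k_\alpha/\mu_\alpha$. For $r\ge R$, a scattering solution of $H_0$ is
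\begin{equation}
u_\alpha=\beta_\alpha^{-1/2}\left(x_\alpha e^{-ik_\alpha r}-y_\alpha e^{ik_\alpha r}\right),\quad y=Sx,
\end{equation}
with $|x|=|y|=1$. Let $\mathcal N$ be the squared norm of $u$, with the open channels integrated up to $R$ and the closed ones up to infinity. We differentiate the radial equation with respect to $E$ at fixed $x$ and use Green's identity. This gives
\begin{align}
\mathcal N&=\sum_\alpha\frac{1}{2\mu_\alpha}\left[u_\alpha'^*\,\partial_Eu_\alpha-u_\alpha^*\,\partial_Eu_\alpha'\right]_{r=R}\nonumber\\
&=x^\dagger(-iS^\dagger\partial_ES)\,x+\sum_\alpha\frac{R}{\beta_\alpha}\left(|x_\alpha|^2+|y_\alpha|^2\right)\nonumber\\
&\quad-\sum_\alpha\frac{{\rm Im}\,(x_\alpha^*y_\alpha e^{2ik_\alpha R})}{k_\alpha\beta_\alpha}.
\end{align}
Let $Q$ be the largest eigenvalue of the time-delay matrix $-iS^\dagger\partial_ES$. Since $2|x_\alpha y_\alpha|\le|x_\alpha|^2+|y_\alpha|^2$,
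\begin{equation}\label{wig}
\mathcal N\le Q+\tau_R,\qquad \tau_R\equiv\max_\alpha\frac{2R+1/k_\alpha}{\beta_\alpha}.
\end{equation}
In this normalization, $2\pi\delta(E-H_0)$ is the sum of $|u\rangle\langle u|$ over an orthonormal set of vectors $x$. Hence $\tau=\max_x\|\Pi u\|^2\le Q+\tau_R$, and Eq.~(\ref{quad}) gives
\begin{equation}\label{b2}
\Gamma_0\le(Q+\tau_R)\sum_cv_c^2\,w_c .
\end{equation}
Note that $H_0$ contains no $\Sigma_b\bar K$ channel, so the molecule does not contribute to $Q$. A separate $j=0$ resonance of width $\Gamma'$ would give $Q\simeq4/\Gamma'$ at its peak.

\section{Results and discussions}\label{res}

\subsection{The $\Sigma_b\bar K$ system and $\Xi_b(6227)$}

\subsubsection{Upper limits on $\Gamma_0$}

At $M=6228$~MeV, the open $j=0$ channels are the two in which the peak is observed, so $\Gamma_0=\Gamma(\Lambda_b\bar K)+\Gamma(\Xi_b\pi)$. Let $w$ be the $\Sigma_b^{(*)}\bar K^*$ weight. The $\Lambda_b\bar K^*$ component is not active and does not count. Equation~(\ref{b1}) gives
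\begin{equation}\label{n1}
\Gamma_0\le9.2\,w~{\rm MeV}.
\end{equation}
For Eq.~(\ref{b2}) we take $R=1.5$~fm. The maximum in Eq.~(\ref{wig}) comes from $\Lambda_b\bar K$, with $k=320$~MeV and $\beta=0.70$. It is $\tau_R=26~{\rm GeV}^{-1}$, so that
\begin{equation}\label{n2}
\Gamma_0\le\left(2.2+0.084\,\frac{Q}{{\rm GeV}^{-1}}\right)w~{\rm MeV}.
\end{equation}

\subsubsection{Lower limits on $\Gamma_0$ from production data}

LHCb measures production rates times branching fractions. A small $B_0$ would require a large production rate. However, the other decays of the resonance also end in bottom baryons whose yields are known, and this limits the rate.

We express all yields per charge state, in units of the inclusive fragmentation fraction $f(\Xi_b^0)$. We assume isospin-symmetric production and neglect the dependence of the ratios on the collision energy. Errors are added in quadrature, and the masses are taken from Refs.~\cite{PDG,LHCb21}.

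First we need the yields $Y'$ and $Y^*$ of $\Xi_b'$ and $\Xi_b^*$. Let $b'_-$ and $b^*_-$ be the $\Xi_b^0\pi^-$ branching fractions of their charged members. The measured products are~\cite{LHCb15}
\begin{equation}
Y'b'_-=0.118\pm0.018,\quad Y^*b^*_-=0.207\pm0.035 .
\end{equation}
The energy releases of $\Xi_b'^-$, $\Xi_b^{*-}$ and $\Xi_b^{*0}$ in their charged-pion modes are $3.66$, $24.3$ and $15.8$~MeV~\cite{LHCb23}. Isospin and $P$-wave phase space then give $b'_-=0.75$ and $b^*_-=0.69$, and $b^*_0=0.49$ for $\Xi_b^{*0}\to\Xi_b^-\pi^+$. Radiative decays of these three states are neglected. Hence
\begin{equation}
F\equiv Y'+Y^*=0.157+0.301=0.46\pm0.06 .
\end{equation}
The $\Xi_b'^0$ lies below the $\Xi_b^-\pi^+$ threshold and feeds only $\Xi_b^0$. These decays therefore make the two ground-state yields unequal. Counting the excess of $\Xi_b^0$ gives
\begin{align}
\kappa\equiv\frac{f(\Xi_b^-)}{f(\Xi_b^0)}&=1-2Y'b'_--2Y^*(b^*_--b^*_0)\nonumber\\
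&=0.64\pm0.04 .
\end{align}
Setting $\kappa=1$ instead would strengthen all the limits below.

Next, let $Y$ be the yield of $\Xi_b(6227)$. Its measured products for $\Xi_b^0\pi^-$, relative to $f(\Xi_b^0)$, are $(47\pm12)\times10^{-3}$ at $7$ and $8$~TeV and $(22\pm7)\times10^{-3}$ at $13$~TeV~\cite{LHCb18}. The product for $\Xi_b^-\pi^+$, relative to $f(\Xi_b^-)$, is $(45\pm9)\times10^{-3}$~\cite{LHCb21}, which is $(29\pm6)\times10^{-3}$ in our units. The weighted mean is $(28\pm5)\times10^{-3}$, including a scale factor of $1.3$. With the isospin factor $3/2$,
\begin{equation}
\ell_\pi\equiv Y\mathcal B(\Xi_b\pi)=0.042\pm0.008 .
\end{equation}
The products for $\Lambda_b^0K^-$, relative to $f(\Lambda_b^0)$, are $(3.0\pm0.5)\times10^{-3}$ and $(3.4\pm0.5)\times10^{-3}$ in the same two data sets~\cite{LHCb18}. The corresponding ratios $f(\Xi_b^-)/f(\Lambda_b^0)$ are $0.067\pm0.021$ and $0.082\pm0.027$, including a $30\%$ SU(3) uncertainty~\cite{LHCb19}. The two quotients average to $0.043\pm0.015$, where we take their errors as fully correlated. Multiplying by $\kappa$ gives
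\begin{equation}
\ell_K\equiv Y\mathcal B(\Lambda_b\bar K)=0.028\pm0.010 .
\end{equation}
Thus $B_0\ge\ell/Y$, with $\ell=\ell_\pi+\ell_K=0.070\pm0.013$.

We bound $Y$ in four ways.
\begin{enumerate}
\item[(a)] The $\Lambda_b\bar K\pi$ channel is closed, so every strong decay other than $\Lambda_b\bar K$ ends in a $\Xi_b$. This gives $Y-\ell_K\le(1+\kappa)/2$, whatever the nature of the resonance.
\item[(b)] The remaining two-body channels with ground-state hadrons are $\Xi_b'\pi$ and $\Xi_b^*\pi$. If they saturate the remaining width, then $Y-\ell\le F$.
\item[(c)] A $j=1$ molecule has a $J^P=3/2^-$ partner~\cite{IW}. In the heavy quark limit, fragmentation populates the two in the ratio $1:2$~\cite{FP}; the measured $Y^*/Y'=1.9\pm0.4$ agrees with this rule. The partner's $\Lambda_b\bar K$ and $\Xi_b\pi$ yields are at most $\ell_K$ and $\ell_\pi$, since no stronger peak is seen. We neglect its $\Lambda_b\bar K\pi$ mode, which is at best marginally open. Counting as in (a) gives $3Y-2\ell_K\le(1+\kappa)/2$.
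\item[(d)] Counting both states as in (b) gives $3Y-2\ell\le F$.
\end{enumerate}
Line (d) is the one that applies to a two-body coupled-channel molecule. It is still conservative, because it allows \emph{every} $\Xi_b'$ and $\Xi_b^*$ in the LHCb acceptance to come from the molecular doublet. The results are collected in Table~\ref{lim}.

\begin{table*}[t]
\renewcommand\arraystretch{1.3}
\caption{\label{lim}Lower limits for $\Xi_b(6227)$, with $\Gamma=19.9\pm2.6$~MeV. The last two columns give the smallest $\Sigma_b^{(*)}\bar K^*$ weight compatible with the upper bounds. A weight above unity is impossible.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Counting&Limit on $B_0$&$B_0^{\min}$&$\Gamma_0^{\min}$ (MeV)&$w^{\min}$, Eq.~(\ref{n1})&$w^{\min}$, Eq.~(\ref{n2}) with $Q\le0$\\\hline
(a)&$2\ell/(1+\kappa+2\ell_K)$&$0.083\pm0.015$&$1.6\pm0.4$&$0.18\pm0.04$&$0.75\pm0.17$\\
(b)&$\ell/(F+\ell)$&$0.13\pm0.03$&$2.6\pm0.6$&$0.29\pm0.07$&$1.2\pm0.3$\\
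(c)&$6\ell/(1+\kappa+4\ell_K)$&$0.24\pm0.04$&$4.8\pm1.0$&$0.52\pm0.11$&$2.2\pm0.5$\\
(d)&$3\ell/(F+2\ell)$&$0.35\pm0.06$&$7.0\pm1.5$&$0.76\pm0.16$&$3.2\pm0.7$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsubsection{Comparison}

Line (d) and Eq.~(\ref{n1}) require
\begin{equation}
w\ge0.76\pm0.16 .
\end{equation}
No property of $W$ other than spin symmetry enters this result. At the central value, three quarters of the state would be $\Sigma_b^{(*)}\bar K^*$, bound by $480$~MeV, and less than one quarter would be $\Sigma_b\bar K$. Any molecule with $w\le0.2$ misses the limit by more than three standard deviations.

Equation~(\ref{n2}) removes the dependence on the composition. For $Q\le0$, it gives $\Gamma_0\le2.2$~MeV for every $w\le1$, against the required $7.0\pm1.5$~MeV. Even line (a), which assumes neither a partner nor two-body dominance, then needs $w\ge0.75\pm0.17$.

A moderate positive time delay does not help. To reach $7.0$~MeV with $w\le1/2$, one needs $Q\ge140~{\rm GeV}^{-1}$. This is the delay of a $j=0$ resonance narrower than about $30$~MeV, at the same mass, and present without any $\Sigma_b\bar K$ channel. Such a state would itself decay freely into $\Lambda_b\bar K$ and $\Xi_b\pi$, and the molecule would no longer be isolated.

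We conclude that, in this class of Hamiltonians, the data reject an isolated $\Sigma_b\bar K$ molecule as the origin of the peak. Tuning the cutoff to the observed mass cannot change this. The bound state of Ref.~\cite{Song} may well exist, but it should be sought in $\Xi_b'\pi$, as was suggested for the pole of Ref.~\cite{Yu}, and its partner in $\Xi_b^*\pi$.

\subsection{The flavor-exotic $\Sigma_bK$ system}

The bounds also apply to the $I(J^P)=1/2(1/2^-)$ mirror state. We take its mass range, $6269$--$6303$~MeV, from Ref.~\cite{Song}. The $N\bar B_s$ mode listed there opens only at $6305$~MeV. The only open two-body channel is therefore $\Lambda_bK$, which has $j=0$, and the \emph{entire} two-body width is spin forbidden. With $w$ now the $\Sigma_b^{(*)}K^*$ weight, Eq.~(\ref{b1}) gives
\begin{equation}
\Gamma(\Lambda_bK)\le9.2\,w~{\rm MeV}.
\end{equation}

For a single open channel, $Q=2\,d\delta/dE$, where $\delta$ is the $\Lambda_bK$ phase shift of $H_0$. Over the mass range, $k\ge374$~MeV and $\beta\ge0.82$, so $\tau_R\le22~{\rm GeV}^{-1}$ for $R=1.5$~fm. If $\delta$ does not rise with energy at the mass of the state, Eq.~(\ref{b2}) gives
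\begin{equation}
\Gamma(\Lambda_bK)\le1.9\,w~{\rm MeV}.
\end{equation}
For any state with $w\le1/2$, this is below $1$~MeV, although the decay is an $S$ wave releasing more than $150$~MeV.

Two further contributions lie outside these numbers. The three-body decay into $\Lambda_bK\pi$, with threshold near $6253$~MeV, is allowed by spin symmetry and is not calculated here. In addition, a $\bar B_s^{(*)}N$ component, absent in Ref.~\cite{Song}, would add its term with $v_c=21$~MeV to Eqs.~(\ref{b1}) and (\ref{b2}). Subject to these contributions, a search should look for a $\Lambda_b^0K^+$ peak with a width comparable to the LHCb resolution of $1.4$~MeV~\cite{LHCb21}. Such combinations have already been recorded as a background control sample~\cite{LHCb18,LHCb21}.

\subsection{Further discussions}

Reference~\cite{Huang} obtained $\Gamma_0=10.2$--$12.1$~MeV for a pure $\Sigma_b\bar K$ state. This exceeds Eq.~(\ref{n1}) even for $w=1$. That calculation uses $\gamma^\mu$ vertices such as $\Sigma_b\Lambda_b\rho$, taken from an SU(4) Lagrangian. They change the light spin from $1$ to $0$ at zero momentum transfer with no $1/m_b$ suppression, and so violate spin symmetry at leading order. A similar artifact can arise if $\Lambda_b\bar K$ is added to a model that omits $\Sigma_b^*$, because the $\Sigma_b\bar K^*(^2S_{1/2})$ channel is one third $j=0$.

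In QCD, the interaction itself also breaks spin symmetry at order $1/m_b$. Our method shows how large this effect would have to be. Let $U$ be an additional $j$-changing potential of range $R$, and let $u=\|UP_1\psi_R\|$ be its root-mean-square value in the resonance. Equation~(\ref{gold}) holds with $V\to V+U$, and Eq.~(\ref{wig}) bounds the norm of the whole interior region. Therefore
\begin{equation}
\Gamma_0\le(Q+\tau_R)\left(v\sqrt w+u\right)^2 .
\end{equation}
For $Q\le0$, the central value of line (d) requires $u\ge(16-9.2\sqrt w)$~MeV. For $w\le0.1$, this is at least $13$~MeV, averaged over the entire state. Static OBE potentials contain no such term, but we cannot exclude one from symmetry alone. Our conclusion is thus a statement about spin-symmetric interactions with physical masses, and not a theorem of QCD.

Finally, the bounds do not constrain resonances that are mainly $j=0$ or $j=2$. The $j^P=0^-$ assignment of Ref.~\cite{Nieves} and the $j^P=2^-$ quark model assignments~\cite{BChen,KLWang} remain possible, since their observed decays conserve $j$. Lines (a) and (b) of Table~\ref{lim} apply to them as well.

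\section{Summary}\label{sum}

We have derived two upper bounds on the spin-forbidden widths of $J^P=1/2^-$ bottom-strange molecular pentaquarks, Eqs.~(\ref{b1}) and (\ref{b2}). They are independent of the couplings and of the cutoff. They rest on the fact that the hyperfine splitting cannot change $j$ in any bottom-baryon--pseudoscalar channel of this sector.

From LHCb production data, we have also obtained lower limits on the summed $\Lambda_b\bar K$ and $\Xi_b\pi$ branching fraction of $\Xi_b(6227)$. They range from $(8.3\pm1.5)\%$ for any interpretation to $(35\pm6)\%$ for a molecular doublet. With a spin-symmetric interaction, the latter is out of reach of an isolated state dominated by $\Sigma_b\bar K$. This tests the assignment without waiting for a spin measurement or for the mirror state.

If the flavor-exotic $\Sigma_bK$ state exists at its predicted mass, its entire two-body width obeys the same bounds. A measurement of $\mathcal B(\Xi_b'\pi)/\mathcal B(\Xi_b\pi)$ for $\Xi_b(6227)$ and a search for a narrow $\Lambda_b^0K^+$ peak would test these results directly.

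\end{document}
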